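\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cS{\mathcal{S}}
\newcommand\pa{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the discrete Schr\"odinger equation]{Large data scattering for the discrete nonlinear Schr\"odinger equation at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginibre and Velo showed that all finite energy solutions of the defocusing cubic Schr\"odinger equation on $\RR^3$ scatter. On the lattice $\ZZ^3$ this is true for small mass and false in general. We prove scattering on the lattice for solutions of arbitrarily large mass $M$ whose energy $E$ is low. The main result is the interaction Morawetz estimate
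$$
\int_\RR\sum_{x\in\ZZ^3}|u(t,x)|^4\,dt\leq CM^{3/2}E^{1/2},
$$
which holds whenever $ME^2$ is below an absolute constant. This condition is met by the discretization of any $H^1$ function on a fine enough grid. We deduce that the continuum limit is uniform in time and that the scattering data converge. For Schwartz data of any size, the finite difference scheme has error $O(h^2)$ in the maximum norm for all time.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about large solutions of the defocusing cubic Schr\"odinger equation on the lattice $h\ZZ^3$,
\begin{equation}\label{DNLS}
i\pa_tu+\Delta_hu=|u|^2u,\qquad
\Delta_hu(x)=h^{-2}\sum_{j=1}^3\big(u(x+he_j)+u(x-he_j)-2u(x)\big).
\end{equation}
We ask whether they scatter, and whether the continuum limit $h\downarrow0$ is valid for all time. On $\RR^3$ every finite energy solution scatters, by a theorem of Ginibre and Velo \cite{GV}, and a short proof rests on the interaction Morawetz inequality of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. We show that this inequality survives on the lattice when the energy is low. Take $h=1$, and let $M$ and $E$ be the mass and energy of the solution. Our main estimate is
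\begin{equation}\label{main}
\int_\RR\sum_{x\in\ZZ^3}|u(t,x)|^4\,dt\leq CM^{3/2}E^{1/2}
\qquad\text{whenever}\quad ME^2\leq c,
\end{equation}
with absolute constants $c,C>0$. It implies that $u$ scatters in $\ell^2$ (Theorem~\ref{thm:scattering}). Some restriction on the data is unavoidable. Near the top of the spectrum of $-\Delta_1$ the equation behaves like a focusing one, and it has standing waves of every sufficiently large mass, by a result of Weinstein \cite{Weinstein}.\footnote{If $\psi$ solves the focusing equation on $\ZZ^3$, then $(-1)^{x_1+x_2+x_3}e^{-12it}\overline\psi$ solves \eqref{DNLS} with $h=1$.}

To our knowledge, scattering for \eqref{DNLS} has so far been available only for small mass, where it follows from the Strichartz estimates of Stefanov and Kevrekidis \cite{SK}. That says nothing about the continuum limit. A fixed $H^1$ function, discretized on $h\ZZ^3$ and rescaled to $\ZZ^3$, has $M\sim h^{-1}$ and $E\sim h$. The hypothesis of \eqref{main} covers all such data for small $h$. It also reaches well beyond them, since the scale-invariant size $ME$ of the solution may be as large as $c/E$.

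On bounded time intervals the continuum limit is well understood. Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence in one dimension. Hong and Yang \cite{HY} proved strong convergence for $H^1$ data in dimensions up to three, with an $L^2$ error $O(h^{1/2}e^{C|t|})$. Chauleur \cite{Chauleur} obtained convergence in higher Sobolev norms, again with constants that grow in time. One obstacle to a global result is that the Strichartz estimates of $\RR^3$ fail to hold uniformly in $h$, as Ignat and Zuazua \cite{IZ} showed. Carles and Su \cite{CS} have proved error bounds uniform in time for a splitting method, in which time is discretized and space is not.

Here we remove the restriction on time for \eqref{DNLS}. Let $u_h$ and $v$ be the lattice and continuum solutions. For arbitrary $H^1$ data we show that $u_h\to v$ in $L^\infty(\RR;L^r)$ for $2<r<6$, and that the scattering data converge in $L^2$ (Theorem~\ref{thm:H1}). The exponent $r=2$ has to be excluded for every nonzero datum. For Schwartz data we show (Theorem~\ref{thm:rate}) that
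$$
\sup_{t\in\RR}\ \sup_{x\in h\ZZ^3}|u_h(t,x)-v(t,x)|\leq Ch^2 .
$$

The proof of \eqref{main} makes no comparison with a continuum solution. We use the functional of \cite{CKSTT}, with a band-limited convex weight. The lattice does not conserve momentum, so its derivative contains a force term with no sign. However, this term and all the other errors carry extra differences of $u$, and we bound their time integrals by a small multiple of the left side of \eqref{main}, up to an additive constant. The idea of absorbing the errors in an approximate Morawetz identity by counting Strichartz intervals comes from the low regularity theory; see Colliander, Grillakis and Tzirakis \cite{CGT}. We do not claim that the power of $E$ in our hypothesis is optimal. In particular, we leave open whether all solutions below some fixed energy scatter, whatever their mass.

Section~\ref{sec:background} fixes notation and recalls the continuum theory. Section~\ref{sec:linear} contains the linear estimates, which we use in Section~\ref{sec:differences} to bound the differences of a solution. The Morawetz estimate and scattering are proved in Section~\ref{sec:Morawetz}, and Section~\ref{sec:limit} applies them to the continuum limit.

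\section{The lattice and the continuum}\label{sec:background}
On $\ZZ^3$ we write $\norm{\cdot}_r$ for the $\ell^r$ norm, $L^q\ell^r$ for $L^q_t\ell^r_x$, and $\hat f(\xi)=\sum f(x)e^{-ix\cdot\xi}$. The forward and centered differences are
$$
\delta_jf(x)=f(x+e_j)-f(x),\qquad D_jf(x)=\tfrac12\big(f(x+e_j)-f(x-e_j)\big).
$$
The symbols $\nabla$, $\pa_j$ and $\Delta$ are reserved for $\RR^3$. We put $N(u)=|u|^2u$. Implicit constants in Sections~\ref{sec:linear}--\ref{sec:Morawetz} are absolute.

For $h=1$, equation \eqref{DNLS} is an ordinary differential equation in $\ell^2$. It conserves
$$
M=\norm u_2^2,\qquad E=\norm{\delta u}_2^2+\tfrac12\norm u_4^4,
$$
so its solutions are global. We write $K=ME$.

On $h\ZZ^3$ we use the norms $\norm f_{\ell^r_h}=(h^3\sum|f|^r)^{1/r}$ and the difference quotients $\delta^h_jf=h^{-1}(f(\cdot+he_j)-f)$, and we define $M_h$ and $E_h$ accordingly. If $u_h$ solves \eqref{DNLS}, then $u(t,x)=hu_h(h^2t,hx)$ solves the equation on $\ZZ^3$, and
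\begin{equation}\label{scaling}
M=h^{-1}M_h,\qquad E=hE_h,\qquad K=M_hE_h,\qquad ME^2=hM_hE_h^2.
\end{equation}

Let $\cH_h\subset L^2(\RR^3)$ consist of the functions with Fourier transform supported in $[-\pi/h,\pi/h]^3$. Restriction to the grid is a unitary map $\cH_h\to\ell^2_h$, and we identify the two spaces. Comparing symbols shows that $\norm{(\delta^h)^\gamma f}_{\ell^2_h}$ and $\norm{\pa^\gamma f}_{L^2}$ are equivalent on $\cH_h$, uniformly in $h$, for each multi-index $\gamma$. The formula in \eqref{DNLS} also defines $\Delta_h$ on all functions on $\RR^3$.

Fix an even $\chi_0\in C_c^\infty((-1,1))$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ near $0$. Let $P_h$ be the Fourier multiplier with symbol $\prod_j\chi_0(h\xi_j)$, acting on $\RR^3$ or on the grid, and let $P=P_1$.

The continuum equation is
\begin{equation}\label{NLS}
i\pa_tv+\Delta v=N(v),\qquad v(0)=v_0.
\end{equation}
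The following result is due to Ginibre and Velo \cite{GV}; see also \cite[Chapter~7]{Cazenave}. The endpoint norm comes from \cite{KT}. We need it only in Section~\ref{sec:limit}.

\begin{thm}\label{thm:GV}
For $v_0\in H^1(\RR^3)$, \eqref{NLS} has a unique solution $v\in C(\RR;H^1)$. It belongs to $L^\infty(\RR;H^1)\cap L^2(\RR;W^{1,6})$, and its profile $f(t)=e^{-it\Delta}v(t)$ has limits $v_\pm$ in $H^1$ as $t\to\pm\infty$.
\end{thm}

In particular $v\in L^2L^\infty$, so that $\pa_tf\in L^1H^1$, and $f(t)$ stays in a compact subset of $H^1$. We record a standard consequence.

\begin{lemma}\label{lemma:Schwartz}
If $v_0\in\cS(\RR^3)$, then $\{f(t):t\in\RR\}$ is bounded in $\cS(\RR^3)$.
\end{lemma}

\begin{proof}
For $k\geq2$ let $\Sigma^k$ be the space with norm $\sum_{|\gamma|\leq k}(\norm{\pa^\gamma g}_{L^2}+\norm{x^\gamma g}_{L^2})$. It is an algebra on which $e^{it\Delta}$ acts continuously, so \eqref{NLS} is locally solvable in it. For $t\neq0$ we have
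$$
e^{it\Delta}xe^{-it\Delta}=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t},
$$
and $N$ commutes with multiplication by unimodular functions. The Moser inequality $\norm{\nabla^mN(g)}_{L^2}\lesssim\norm g_{L^\infty}^2\norm{\nabla^mg}_{L^2}$ therefore gives $\norm{\pa_tf}_{\Sigma^k}\leq C_k\norm v_{L^\infty}^2\norm f_{\Sigma^k}$. Gronwall's inequality bounds $f$ in $\Sigma^k$ for all time, and these norms define the topology of $\cS$.
\end{proof}

\section{Sobolev and Strichartz inequalities}\label{sec:linear}
We begin with the inequalities at a fixed time.

\begin{lemma}\label{lemma:Sobolev}
For $f\in\ell^2$ and $1\leq r\leq\infty$,
\begin{gather*}
\norm f_6\lesssim\norm{\delta f}_2,\qquad
\norm f_\infty^2\lesssim\norm f_6\norm{\delta f}_6,\\
\norm{Pf}_r\lesssim\norm f_r,\qquad
\norm{(1-P)f}_r\lesssim\norm{\delta f}_r.
\end{gather*}
\end{lemma}

\begin{proof}
Extend $f$ to a function $\tilde f$ on $\RR^3$ that is affine in each variable on each unit cube. Then $\norm{\tilde f}_{L^r}$ is comparable to $\norm f_r$, and $\norm{\nabla\tilde f}_{L^r}\lesssim\norm{\delta f}_r$. The first two inequalities thus follow from the Sobolev and Gagliardo--Nirenberg inequalities on $\RR^3$. The last two hold because $P$ is convolution with a rapidly decreasing sequence of sum $1$.
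\end{proof}

Lattice waves disperse more slowly than continuum waves, but only at high frequency. For a time interval $I$ put
$$
S(I)=L^\infty\ell^2\cap L^4\ell^4,\qquad S'(I)=L^1\ell^2+L^{4/3}\ell^{4/3}.
$$
The first estimate below is from \cite{SK}, and the others are filtered estimates of the kind used in \cite{IZ}. We recall the short proof.

\begin{lemma}\label{lemma:Strichartz}
If $(i\pa_t+\Delta_1)w=g$ on $I\times\ZZ^3$ and $t_0\in I$, then
\begin{align}
\norm w_{S(I)}&\lesssim\norm{w(t_0)}_2+\norm g_{S'(I)},\label{Str}\\
\norm{Pw}_{L^2\ell^6}&\lesssim\norm{w(t_0)}_2+\norm g_{L^2\ell^{6/5}}.\label{Strlow}
\end{align}
On $\RR^3$, with $L_\theta=\theta\Delta_h+(1-\theta)\Delta$, we have uniformly in $h>0$ and $\theta\in[0,1]$
\begin{equation}\label{Strcont}
\norm{e^{itL_\theta}P_hg}_{L^\infty}\lesssim|t|^{-3/2}\norm g_{L^1},\qquad
\norm{e^{itL_\theta}P_hg}_{L^2L^6}\lesssim\norm g_{L^2}.
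\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. Each kernel is a product of three one-dimensional oscillatory integrals. The second and third derivatives of $2-2\cos\xi$ have no common zero, so van der Corput's lemma gives $\norm{e^{it\Delta_1}}_{\ell^1\to\ell^\infty}\lesssim|t|^{-1}$. On $[-1,1]$ the second derivative of $\theta(2-2\cos\xi)+(1-\theta)\xi^2$ is at least $2\cos1$. Hence any product cutoff supported in $(-1,1)^3$ improves the kernel bound to $|t|^{-3/2}$.

By \cite[Theorem~1.2]{KT}, an $L^2$-bounded evolution with dispersive decay $|t|^{-\sigma}$ satisfies the homogeneous and retarded Strichartz estimates for all pairs $q,r\geq2$ with $1/q+\sigma/r=\sigma/2$ and $(q,r,\sigma)\neq(2,\infty,1)$. We use $(\infty,2)$ and $(4,4)$ for $\sigma=1$, and $(2,6)$ for $\sigma=3/2$. For \eqref{Strlow}, apply this to $Pw$, using a second product cutoff equal to $1$ on the support of the first.
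\end{proof}

We next allow a potential. The function $w$ may have several components, and we write $w^*(x)=\max_{|y-x|\leq2}|w(y)|$.

\begin{lemma}\label{lemma:potential}
Suppose that $w:I\to\ell^2$ is locally absolutely continuous and
$$
|(i\pa_t+\Delta_1)w|\leq\big(\alpha(t)+\beta(t,x)\big)w^*+|r|,
$$
where $\alpha,\beta\geq0$. Put $\Lambda=\norm\alpha_{L^1(I)}+\norm\beta_{L^2\ell^2}^2$. Then
\begin{equation}\label{stable}
\norm w_{S(I)}\leq Ce^{C\Lambda}\big(\norm{w(t_0)}_2+\norm r_{L^1\ell^2}\big).
\end{equation}
If $r=0$, we also have
\begin{equation}\label{count}
\norm w_{L^4\ell^4}^4\lesssim(1+\Lambda)\norm w_{L^\infty\ell^2}^4.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $I$ is compact, so that $\norm w_{S(I)}$ is finite. On a subinterval $J$, H\"older's inequality gives
$$
\norm{(\alpha+\beta)w^*}_{S'(J)}\lesssim\big(\norm\alpha_{L^1(J)}+\norm\beta_{L^2(J;\ell^2)}\big)\norm w_{S(J)}.
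$$
Divide $I$ into $O(1+\Lambda)$ intervals on which the factor in parentheses is a small constant. On each of them \eqref{Str} yields $\norm w_{S(J)}\lesssim\inf_{t\in J}\norm{w(t)}_2+\norm r_{L^1(J;\ell^2)}$. Iterating gives \eqref{stable}, and summing fourth powers gives \eqref{count}.
\end{proof}

\begin{rem}\label{rem:scaled}
By scaling, \eqref{stable} holds on $h\ZZ^3$ with $\ell^2_h$ in place of $\ell^2$. The maximum defining $w^*$ is then over $|y-x|\leq2h$, and
$$
\norm w_S=\norm w_{L^\infty\ell^2_h}+h^{1/4}\norm w_{L^4\ell^4_h},\qquad
\Lambda=\norm\alpha_{L^1}+h^{-1}\norm\beta_{L^2\ell^2_h}^2.
$$
\end{rem}

\section{Estimates for $\delta u$}\label{sec:differences}
In this section $u$ is a solution on $\ZZ^3$ and $I$ is a compact interval. We set
$$
Q=\int_I\norm u_4^4\,dt,\qquad G=\int_I\norm{\delta u}_4^4\,dt,\qquad Z=\int_I\norm{Pu}_\infty^2\,dt.
$$
All three are finite. Our aim is a bound for $G$ that is linear in $Q$, with a coefficient that is small at low energy.

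The differences of $u$ satisfy
\begin{equation}\label{diffeq}
|(i\pa_t+\Delta_1)\delta u|\lesssim(u^*)^2|\delta u|.
\end{equation}
We bound $(u^*)^2$ by $2\norm{Pu}_\infty^2+2(((1-P)u)^*)^2$. By Lemma~\ref{lemma:Sobolev},
\begin{equation}\label{high}
\norm{(1-P)u}_{L^4\ell^4}^4\lesssim G.
\end{equation}
So Lemma~\ref{lemma:potential} applies to $\delta u$ with $\Lambda\lesssim Z+G$. Since $\norm{\delta u(t)}_2^2\leq E$ at all times, \eqref{count} gives
\begin{equation}\label{G1}
G\lesssim E^2(1+Z+G).
\end{equation}

To estimate $Z$, let $X=\norm{Pu}_{L^2\ell^6}$ and $Y=\norm{P\delta u}_{L^2\ell^6}$. We have
$$
\norm{N(u)}_{6/5}\leq\norm u_4^2\norm u_3,\qquad \norm u_3^3\leq\norm u_2\norm u_4^2\lesssim K^{1/2},
$$
so \eqref{Strlow} gives
\begin{equation}\label{X}
X^2\lesssim M+K^{1/3}Q.
\end{equation}
The right side of \eqref{diffeq} has $\ell^{6/5}$ norm at most $CE^{1/2}\norm u_6^2$. Moreover $\norm{Pu}_6^2\lesssim E$ and $\norm{\cdot}_6\leq\norm{\cdot}_4$. Hence \eqref{Strlow} and \eqref{high} give
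$$
Y^2\lesssim E\Big(1+\int_I\norm u_6^4\,dt\Big)\lesssim E(1+EX^2+G).
$$
By the second inequality of Lemma~\ref{lemma:Sobolev},
\begin{equation}\label{Z}
Z\lesssim XY\lesssim1+EX^2+G.
\end{equation}
Insert \eqref{Z} into \eqref{G1}. When $E$ is small, the term $E^2G$ is absorbed by the left side. Using \eqref{X}, we arrive at the following.

\begin{prop}\label{prop:G}
There is $E_0>0$ such that, for every solution with $E\leq E_0$ and every compact interval,
$$
Z\lesssim1+K+EK^{1/3}Q,\qquad G\lesssim E^2\big(1+K+EK^{1/3}Q\big).
$$
\end{prop}

\section{Low energy Morawetz estimate}\label{sec:Morawetz}
We turn to the reverse bound, of $Q$ by $G$. Fix an even function $\varphi\in\cS(\RR^3)$ with $\varphi\geq0$, $\int\varphi=1$, and $\hat\varphi$ supported in the unit ball $B$. Let
$$
a=|\cdot|*\varphi,\qquad m(\xi)=8\pi|\xi|^{-4}\hat\varphi(\xi).
$$
Then $a$ is smooth, even and convex, with $|\nabla a|\leq1$. The Fourier transform of $\pa_j\pa_la$ is the integrable function $\xi_j\xi_lm$. Integrating from $z=0$, where $\nabla a$ vanishes, gives the absolutely convergent formula
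$$
\pa_ja(z)=(2\pi)^{-3}\int_B\xi_jm(\xi)\sin(z\cdot\xi)\,d\xi.
$$
Thus, for real finitely supported $f$ and $g$ on $\ZZ^3$,
\begin{equation}\label{Parseval}
\begin{aligned}
\sum_{x,y}\pa_ja(x-y)f(x)g(y)&=(2\pi)^{-3}\int_B\xi_jm\,\Im\big(\overline{\hat f}\,\hat g\big)\,d\xi,\\
\sum_{x,y}\pa_j\pa_la(x-y)f(x)g(y)&=(2\pi)^{-3}\int_B\xi_j\xi_lm\,\Re\big(\overline{\hat f}\,\hat g\big)\,d\xi.
\end{aligned}
\end{equation}

Define the densities
$$
\rho=|u|^2,\qquad p_j=2\Im(\bar uD_ju),\qquad T_{jl}=4\Re\big(\overline{D_ju}\,D_lu\big)
$$
and the functional
$$
\cI(t)=\sum_{x,y}\nabla a(x-y)\cdot p(t,x)\,\rho(t,y).
$$
It satisfies
\begin{equation}\label{Ibound}
|\cI|\leq M\norm p_1\lesssim M^{3/2}E^{1/2}.
\end{equation}

We estimate $\cI'$ at a fixed time. Since $\nabla a$ is bounded, $\cI'(t)$ is a continuous function of $u(t)\in\ell^2$, so we may suppose that $u(t)$ has finite support. Put $\eta=\norm u_4\norm{\delta u}_4$. Then
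\begin{equation}\label{eta}
\norm p_2+\norm T_2+\norm{\delta\rho}_2\lesssim\eta\lesssim\norm u_4^2.
\end{equation}
The two terms of $\pa_tu=i\Delta_1u-i\rho u$ contribute separately to every time derivative, and we mark their contributions by the subscripts $\mathrm L$ and $\mathrm{NL}$.

Consider the linear term first. For $\xi\in B$ and a periodic function $b$, set
$$
W[b](\xi)=(2\pi)^{-3}\int_{[-\pi,\pi]^3}b(s)\,\hat u(s+\xi/2)\,\overline{\hat u(s-\xi/2)}\,ds.
$$
Write $c_j=\cos(\xi_j/2)$, $\sigma_j=\sin(\xi_j/2)$ and $\tau_j=2\sigma_j/c_j$. The symbol of $D_j$ is $i\sin\xi_j$, so the addition formulas give
\begin{gather*}
\hat\rho=W[1],\qquad \hat p_j=2c_jW[\sin s_j],\\
\hat T_{jl}=4c_jc_lW[\sin s_j\sin s_l]-4\sigma_j\sigma_lW[\cos s_j\cos s_l].
\end{gather*}
The symbol of $-\Delta_1$ is $\sum_l(2-2\cos\xi_l)$, so $(\pa_tW[b])_{\mathrm L}=-4i\sum_l\sigma_lW[b\sin s_l]$. We obtain the exact identities
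\begin{equation}\label{laws}
\begin{aligned}
(\pa_t\hat\rho)_{\mathrm L}&=-i\sum_l\tau_l\hat p_l,\\
(\pa_t\hat p_j)_{\mathrm L}&=-i\sum_l\tau_l\big(\hat T_{jl}+4\sigma_j\sigma_lW[\cos s_j\cos s_l]\big).
\end{aligned}
\end{equation}

For $n\in\ZZ^3$, let $g_n=\bar u\,(u(\cdot+n)-u)$. Then
$$
W[e^{in\cdot s}]-\hat\rho=e^{-in\cdot\xi/2}\hat g_n+(e^{-in\cdot\xi/2}-1)\hat\rho.
$$
For $|n|\leq2$ this is $O(\eta)$ in $L^2(B)$, because $\norm{g_n}_2\lesssim\eta$ and $\norm{|\xi|\hat\rho}_{L^2(B)}\lesssim\norm{\delta\rho}_2$. As $\cos s_j\cos s_l$ is an average of four such exponentials, $W[\cos s_j\cos s_l]-\hat\rho$ is also $O(\eta)$ in $L^2(B)$. Both $\tau_j$ and $2\sigma_j$ equal $\xi_j+O(|\xi|^3)$. Hence \eqref{laws} and \eqref{eta} give, on $B$,
\begin{align*}
(\pa_t\hat\rho)_{\mathrm L}&=-i\xi\cdot\hat p+|\xi|^3R_0,\\
(\pa_t\hat p_j)_{\mathrm L}&=-i\sum_l\xi_l\hat T_{jl}-i\xi_j|\xi|^2\hat\rho+|\xi|^3R_j,
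\end{align*}
with $\norm{R_k}_{L^2(B)}\lesssim\eta$ for $k=0,\dots,3$.

The factor $|\xi|^3$ is exactly what is needed, since $|\xi|^4m$ is bounded. Substituting in \eqref{Parseval} and applying the Cauchy--Schwarz inequality to the remainders, we find
\begin{equation}\label{Ilin}
\begin{split}
\cI'_{\mathrm L}&=\sum_{x,y}\sum_{j,l}\pa_j\pa_la(x-y)\big(T_{jl}(x)\rho(y)-p_j(x)p_l(y)\big)\\
&\qquad+8\pi(2\pi)^{-3}\int_B\hat\varphi\,|\hat\rho|^2\,d\xi+O(\eta\norm u_4^2).
\end{split}
\end{equation}
The first line is nonnegative. To see this, symmetrize in $x$ and $y$ and diagonalize the nonnegative matrix $\nabla^2a(x-y)$. Since $|e\cdot p|\leq2|u||e\cdot Du|$, the eigenvalue with unit eigenvector $e$ is multiplied by at least
$$
2\big(|e\cdot Du(x)||u(y)|-|e\cdot Du(y)||u(x)|\big)^2.
$$
In the second line we use Plancherel's theorem and the bound $|1-\hat\varphi|\lesssim|\xi|$ on $[-\pi,\pi]^3$. They show that the integral term is $8\pi\norm\rho_2^2+O(\norm\rho_2\norm{\delta\rho}_2)$. Therefore
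\begin{equation}\label{Ilin2}
\cI'_{\mathrm L}\geq8\pi\norm u_4^4-C\norm u_4^3\norm{\delta u}_4.
\end{equation}

Now consider the nonlinear term. It does not change $\rho$. The density $p_j(x)$ is the average of $J_j(x)$ and $J_j(x-e_j)$, where $J_j(x)=2\Im(\bar u(x)u(x+e_j))$. Using
$$
2\Re\big(\bar u(x)u(x+e_j)\big)=\rho(x)+\rho(x+e_j)-|\delta_ju(x)|^2,
$$
we compute
$$
(\pa_tJ_j)_{\mathrm{NL}}=-2(\delta_j\rho)\Re\big(\bar u\,u(\cdot+e_j)\big)=-\delta_j(\rho^2)+|\delta_ju|^2\,\delta_j\rho.
$$
The last term is the force exerted by the lattice. It follows that
$$
(\pa_tp_j)_{\mathrm{NL}}=-D_j(\rho^2)+F_j,\qquad\norm F_1\lesssim\norm u_4\norm{\delta u}_4^3.
$$
Convexity gives $D_j\pa_ja\geq0$. Summing by parts, we get
$$
\cI'_{\mathrm{NL}}\geq\sum_{x,y,j}(D_j\pa_ja)(x-y)\rho(x)^2\rho(y)-M\norm F_1\geq-M\norm F_1.
$$
Together with \eqref{Ilin2} this proves:

\begin{prop}\label{prop:Morawetz}
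Every solution on $\ZZ^3$ satisfies
$$
\cI'\geq8\pi\norm u_4^4-C\norm u_4^3\norm{\delta u}_4-CM\norm u_4\norm{\delta u}_4^3.
$$
\end{prop}

Integrate this over a compact interval and use \eqref{Ibound}. By Young's inequality,
\begin{equation}\label{QG}
Q\lesssim M^{3/2}E^{1/2}+(1+M^{4/3})G.
\end{equation}
Assume from now on that $u\neq0$ and that $\kappa=ME^2$ is small. If $M\geq1$, then $E\leq\kappa^{1/2}$. If $M\leq1$, then $E\leq12M+M^2/2\leq13M$, so $E^3\leq13\kappa$. In both cases $E$ is small and $E\lesssim M$. We may therefore insert Proposition~\ref{prop:G} into \eqref{QG}, obtaining
$$
Q\lesssim M^{3/2}E^{1/2}+(1+M^{4/3})E^2(1+ME)+\big(\kappa^{1/3}E^{8/3}+\kappa^{5/3}\big)Q.
$$
The last term is absorbed by the left side when $\kappa$ is small. The middle term equals $M^{3/2}E^{1/2}$ times
$$
(E/M)^{3/2}+(E/M)^{1/2}E^2+(E/M)^{1/6}E^{4/3}+(\kappa E)^{5/6},
$$
which is bounded. So $Q\lesssim M^{3/2}E^{1/2}$ on every compact interval. This also gives $EK^{1/3}Q\lesssim K^{11/6}$, which bounds $Z$ and $G$ through Proposition~\ref{prop:G}. In view of \eqref{high}, we have proved the estimates in our main theorem.

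\begin{thm}\label{thm:scattering}
There are absolute constants $c,C>0$ with the following property. Let $u$ solve \eqref{DNLS} on $\ZZ^3$, with $u(0)\in\ell^2$ and $ME^2\leq c$. Then
$$
\norm u_{L^4(\RR;\ell^4)}^4\leq CM^{3/2}E^{1/2}
$$
and
\begin{equation}\label{critical}
\norm{Pu}_{L^2(\RR;\ell^\infty)}^2+\norm{(1-P)u}_{L^4(\RR;\ell^4)}^4\leq C(1+ME)^2.
\end{equation}
The limits $u_\pm=\lim_{t\to\pm\infty}e^{-it\Delta_1}u(t)$ exist in $\ell^2$. Each of the maps $u(0)\mapsto u_\pm$ is a bijection
$$
\{u(0)\in\ell^2:\ ME^2\leq c\}\longrightarrow\{g\in\ell^2:\ \norm g_2^2\norm{\delta g}_2^4\leq c\}.
$$
\end{thm}

\begin{proof}
Only the statements about $u_\pm$ remain, and we treat $u_+$. Since $N(u)\in L^{4/3}\ell^{4/3}$, \eqref{Str} shows that the limit exists and that
\begin{equation}\label{final}
u(t)=e^{it\Delta_1}u_++i\int_t^\infty e^{i(t-s)\Delta_1}N(u(s))\,ds.
\end{equation}
Free waves with $\ell^2$ data tend to zero in $\ell^4$, by the dispersive estimate and density. Hence $M=\norm{u_+}_2^2$ and $E=\norm{\delta u_+}_2^2$ for any solution that scatters.

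Conversely, let $u_+\in\ell^2$ be given. For large $t_1$ the free wave is small in $L^4([t_1,\infty);\ell^4)$. By \eqref{Str}, the right side of \eqref{final} is then a contraction on a small ball of that space. Its fixed point extends to a global solution that scatters to $u_+$, and the formulas for $M$ and $E$ give surjectivity. Any solution in $L^4\ell^4$ with the same $u_+$ lies in that ball for large $t_1$, which gives injectivity.
\end{proof}

\begin{rem}\label{rem:mesh}
By \eqref{scaling}, on $h\ZZ^3$ the hypothesis is the explicit mesh condition $hM_hE_h^2\leq c$. The first estimate becomes $\norm{u_h}_{L^4\ell^4_h}^4\leq CM_h^{3/2}E_h^{1/2}$, as on $\RR^3$. The second says that $|u_h|^2\leq\alpha+\beta$, where $\Lambda\lesssim(1+M_hE_h)^2$ in the notation of Remark~\ref{rem:scaled}.
\end{rem}

\section{The continuum limit for all time}\label{sec:limit}
The groups $e^{it\Delta_h}$ and $e^{it\Delta}$ drift apart over long times, so the natural objects to compare are the profiles of the two solutions. Recall that we regard lattice functions as elements of $\cH_h\subset L^2(\RR^3)$. In this section constants may depend on the data, but not on $h$ or $t$.

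\begin{thm}\label{thm:H1}
Let $v$ solve \eqref{NLS} with $v_0\in H^1(\RR^3)$. Let $u_h$ solve \eqref{DNLS} with data $u_h(0)\in\cH_h$ that are bounded in $H^1$ and converge to $v_0$ in $L^2$ as $h\downarrow0$. There is $h_0>0$, depending only on the $H^1$ bound, such that for $h\leq h_0$ the limits $u_{h,\pm}=\lim_{t\to\pm\infty}e^{-it\Delta_h}u_h(t)$ exist in $L^2$. As $h\downarrow0$,
\begin{gather}
\sup_{t\in\RR}\norm{e^{-it\Delta_h}u_h(t)-e^{-it\Delta}v(t)}_{L^2}\to0,\label{profiles}\\
\sup_{t\in\RR}\norm{u_h(t)-v(t)}_{L^r}\to0,\qquad2<r<6.\label{Lr}
\end{gather}
In particular $u_{h,\pm}\to v_\pm$ in $L^2$. On the other hand, for each $h\leq h_0$,
\begin{equation}\label{failure}
\lim_{t\to\infty}\norm{u_h(t)-v(t)}_{L^2}^2=\norm{u_h(0)}_{L^2}^2+\norm{v_0}_{L^2}^2.
\end{equation}
\end{thm}

\begin{proof}
By H\"older's inequality, Lemma~\ref{lemma:Sobolev} and scaling, $\norm g_{\ell^4_h}^4\lesssim\norm g_{\ell^2_h}\norm{\delta^hg}_{\ell^2_h}^3$. So $M_h$ and $E_h$ are bounded. By Remark~\ref{rem:mesh}, $u_h$ scatters for small $h$. The conservation laws also bound $u_h(t)$ in $H^1$, uniformly in $h$ and $t$.

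Let $f$ be the profile of $v$. We compare $u_h$ with
$$
U_h(t)=e^{it\Delta_h}P_hf(t)=\Omega_h(t)v(t),\qquad \Omega_h(t)=e^{it(\Delta_h-\Delta)}P_h.
$$
This function has three properties.

First, $U_h$ is bounded in $L^\infty H^1\cap L^2W^{1,6}$, and hence in $L^2L^\infty$. This follows from \eqref{Strcont} and Minkowski's inequality, since $\pa_tf\in L^1H^1$.

Second, $U_h\to v$ in $H^1$ uniformly on bounded time intervals. Indeed, $\Omega_h(t)$ tends strongly to the identity, uniformly for bounded $t$.

Third,
\begin{equation}\label{tail}
\lim_{|t|\to\infty}\ \sup_h\big(\norm{U_h(t)}_{L^6}+\norm{v(t)}_{L^6}\big)=0.
\end{equation}
To see this, note that $e^{it\Delta_h}P_h$ and $e^{it\Delta}$ are uniformly bounded from $H^1$ to $L^6$. Applied to a Schwartz function, they give $O(|t|^{-1})$ in $L^6$, uniformly in $h$. Since $f(t)$ stays in a compact subset of $H^1$, \eqref{tail} follows by density.

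We have $(i\pa_t+\Delta_h)U_h=\Omega_hN(v)$. So on the grid the error $z=u_h-U_h$ solves
\begin{equation}\label{error}
(i\pa_t+\Delta_h)z=N(u_h)-N(U_h)+r_h,\qquad r_h=N(U_h)-\Omega_hN(v).
\end{equation}
The Fourier transform of $N(U_h)$ is supported in $[-3/h,3/h]^3$. Thus $r_h\in\cH_h$, and its $\ell^2_h$ norm is its $L^2$ norm. Also $|N(u_h)-N(U_h)|\lesssim(|u_h|^2+|U_h|^2)|z|$. By Remark~\ref{rem:mesh} and the first property, \eqref{stable} applies with $\Lambda$ bounded, and gives
\begin{equation}\label{z}
\norm z_{L^\infty L^2}+h^{1/4}\norm z_{L^4\ell^4_h}\lesssim\norm{u_h(0)-P_hv_0}_{L^2}+\norm{r_h}_{L^1L^2}.
\end{equation}

The first term on the right tends to zero. For the second we use
$$
\norm{r_h(t)}_{L^2}\leq\norm{U_h(t)}_{L^6}^3+\norm{v(t)}_{L^6}^3.
$$
By \eqref{tail} and the $L^2L^6$ bounds, the integral of this over $|t|\geq t_1$ tends to zero as $t_1\to\infty$, uniformly in $h$. For each fixed $t$, the second property shows that $r_h(t)\to0$ in $L^2$. Dominated convergence on $[-t_1,t_1]$ now gives $\norm{r_h}_{L^1L^2}\to0$, so $z\to0$ in $L^\infty L^2$.

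This proves \eqref{profiles}, because $e^{-it\Delta_h}U_h=P_hf$ and $\norm{(1-P_h)f}_{L^\infty L^2}\lesssim h$. As $z$ is bounded in $L^\infty H^1$, it tends to zero in $L^\infty L^r$ for $2<r<6$. The function $U_h-v$ is bounded in $L^\infty L^2$, and tends to zero in $L^\infty L^6$ by the second and third properties. Interpolation gives \eqref{Lr}.

Finally, $\ang{u_h(t),v(t)}=\ang{e^{it(\Delta_h-\Delta)}u_{h,+},v_+}+o(1)$ as $t\to\infty$. The symbol of $\Delta_h-\Delta$ has nonzero gradient almost everywhere, so this tends to zero by the Riemann--Lebesgue lemma. Conservation of mass gives \eqref{failure}.
\end{proof}

For Schwartz data we recover the formal order of the scheme. The free flows separate at the rate $h^2|t|$, while the nonlinearity decays like $|t|^{-3}$, and the product is integrable.

\begin{thm}\label{thm:rate}
Let $v_0\in\cS(\RR^3)$, and let $u_h(0)$ be the restriction of $v_0$ to $h\ZZ^3$. There are $C,h_0>0$, depending on $v_0$, such that for $h\leq h_0$,
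\begin{gather*}
\sup_{t\in\RR}\norm{u_h(t)-v(t)}_{L^\infty}\leq Ch^2,\\
\sup_{t\in\RR}\norm{e^{-it\Delta_h}u_h(t)-e^{-it\Delta}v(t)}_{H^2}\leq Ch^2.
\end{gather*}
In particular $\norm{u_{h,\pm}-v_\pm}_{H^2}\leq Ch^2$.
\end{thm}

\begin{proof}
We keep the notation of the previous proof. The initial error $z(0)$ is the restriction to the grid of $(1-P_h)v_0$, which is $O(h^k)$ in $\cS$ for every $k$. Thus $\norm{z(0)}_{H^2}\lesssim h^2$, and the data satisfy the hypotheses of Theorem~\ref{thm:H1}.

By Lemma~\ref{lemma:Schwartz}, $U_h$ and $v$ are bounded in every $H^k$. The dispersive estimates for $|t|\geq1$ and the Sobolev embedding for $|t|\leq1$ give
\begin{equation}\label{decay}
\norm{U_h(t)}_{W^{2,\infty}}+\norm{v(t)}_{W^{2,\infty}}\lesssim\ang t^{-3/2}.
\end{equation}
By Taylor's formula, $h^{-2}(\Delta_h-\Delta)f(t)$ is bounded in $\cS$. We apply the same estimates to
$$
U_h-P_hv=it\int_0^1e^{itL_\theta}P_h(\Delta_h-\Delta)f(t)\,d\theta
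$$
and obtain
\begin{equation}\label{Uv}
\norm{U_h-v}_{L^\infty}\lesssim h^2|t|\ang t^{-3/2}+\norm{(1-P_h)v}_{H^2}\lesssim h^2.
\end{equation}

The symbol of $\Omega_h(t)-1$ is $O(h^2\ang t\ang\xi^4)$. Hence \eqref{decay} and the Moser inequality give
\begin{align*}
\norm{r_h}_{H^2}&\leq\norm{N(U_h)-N(v)}_{H^2}+\norm{(\Omega_h-1)N(v)}_{H^2}\\
&\lesssim\ang t^{-3}\norm{(\Omega_h-1)v}_{H^2}+h^2\ang t\norm{N(v)}_{H^6}\lesssim h^2\ang t^{-2}.
\end{align*}
So $\norm{r_h}_{L^1H^2}\lesssim h^2$, and \eqref{z} yields
\begin{equation}\label{z4}
\norm z_{L^4\ell^4_h}^4\lesssim h^7.
\end{equation}

It remains to estimate $w=((\delta^h)^\gamma z)_{|\gamma|\leq2}$. Expand $N(U_h+z)-N(U_h)$ in \eqref{error}, apply $(\delta^h)^\gamma$, and use the discrete Leibniz rule. Each term is a product of three translated factors, at least one of which comes from $z$ or $\bar z$. Among these, bound one with the most differences by $w^*$. The remaining such factors carry at most one difference in total, which costs at most $Ch^{-1}$. With $\tilde z(x)=\max_{|y-x|\leq3h}|z(y)|$, the maximum being over grid points, we get
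$$
|(i\pa_t+\Delta_h)w|\lesssim\big(\norm{U_h}_{W^{2,\infty}}^2+h^{-2}\tilde z^{\,2}\big)w^*+\sum_{|\gamma|\leq2}|(\delta^h)^\gamma r_h|.
$$
By \eqref{decay} and \eqref{z4}, the quantity $\Lambda$ of Remark~\ref{rem:scaled} satisfies
$$
\Lambda\lesssim1+h^{-5}\norm z_{L^4\ell^4_h}^4\lesssim1.
$$
So \eqref{stable} gives $\norm w_{L^\infty\ell^2_h}\lesssim h^2$, that is, $\norm z_{L^\infty H^2}\lesssim h^2$.

The first assertion follows from this bound, the embedding $H^2\subset L^\infty$ and \eqref{Uv}. The second follows from
$$
e^{-it\Delta_h}u_h-e^{-it\Delta}v=e^{-it\Delta_h}z-(1-P_h)f.
$$
Letting $t\to\pm\infty$ gives the estimate for the scattering data.
\end{proof}

\end{document}
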